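\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tor}{\mathfrak t}
\newcommand{\Hh}{\widehat H}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\title{On the Modular Isomorphism Problem for $2$-groups of nilpotency class $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite $2$-group of nilpotency class $2$ is determined up to isoclinism by its group algebra over any field of characteristic $2$. If the group has no conjugacy class of length $2$, then it is determined up to isomorphism. No restriction is placed on the center, the exponent or the number of generators.
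\end{abstract}

\maketitle

\section{Introduction and main results}

Let $G$ be a finite $p$-group and $F$ a field of characteristic $p$. The modular isomorphism problem, recorded by Brauer \cite{Bra63}, asks if $G$ can be recovered from the algebra $FG$; see the surveys \cite{San85,Mar22}. For $p=2$ the answer is negative in general \cite{GMR22}. The examples have nilpotency class $3$, while abelian groups are recovered. The groups of class $2$, singled out by Sandling in \cite{San85}, lie in between, and for them the problem is open.

The positive results for $2$-groups of class $2$ all restrict the size of some part of the group. Over the prime field they cover the groups of exponent $4$ \cite{PS72} and, more generally, those with elementary abelian derived subgroup \cite{San89}. Over arbitrary fields they cover the groups with center of index $4$ \cite{Dre89} and the $2$-generated groups \cite{BdR21,MS25}. Garc\'ia-Lucas and Margolis \cite{GM24} treated class $2$ with cyclic center, leaving open one family of $2$-groups over fields containing $\F_4$, and Kao and Sun \cite{KS26} settled that family. The recent results of Tuzzolo \cite{Tuz26} on groups with short Jennings series concern odd primes.

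A group of class $2$ is given by its commutator map and its power map. Sandling's theorem recovers the commutator map modulo squares, over the prime field. Beyond that, it has been recovered in families which can be classified, by matching numerical invariants with the classification. We recover the full commutator map of every $2$-group of class $2$, over every field of characteristic $2$.

\begin{theorem}\label{thm:isoclinism}
Let $G$ be a finite $2$-group of nilpotency class $2$ and $F$ a field of characteristic $2$. If $FG\cong FH$ for a group $H$, then $G$ and $H$ are isoclinic.
\end{theorem}

Character degrees and class lengths, counted with multiplicities, agree for isoclinic groups of the same order \cite{Hal40}. Hence:

\begin{corollary}
In the situation of Theorem~\ref{thm:isoclinism}, the groups $G$ and $H$ have the same number of conjugacy classes of each length, and $\mathbb CG\cong\mathbb CH$.
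\end{corollary}

For two large families we also recover the power map, and so solve the problem.

\begin{theorem}\label{thm:rigid}
Let $G$ be a finite $2$-group of nilpotency class $2$ without conjugacy classes of length $2$, and let $F$ be a field of characteristic $2$. If $FG\cong FH$ for a group $H$, then $G\cong H$.
\end{theorem}

\begin{theorem}\label{thm:homocyclic}
Let $G$ be a finite $2$-group of nilpotency class $2$ such that $G/G'$ is homocyclic of the same exponent as $G$, and let $F$ be a field of characteristic $2$. If $FG\cong FH$ for a group $H$, then $G\cong H$.
\end{theorem}

The hypothesis of Theorem~\ref{thm:rigid} depends only on the isoclinism class. It holds, for instance, for the unitriangular $3\times3$ matrices over any finite commutative local ring whose residue field has order $2^f\ge4$. Every $2$-group of class $2$ is a quotient of, and isoclinic to, a group as in Theorem~\ref{thm:homocyclic}. We do not solve the problem for all $2$-groups of class $2$: when classes of length $2$ occur, the power map is left open in general (Problem~\ref{prob}).

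The proof uses no classification. Two group bases of $FG$ give two group bases of $F[G/\ZZ(G)]$. We move one onto the other by elementary substitutions which respect all relations between commutators (Proposition~\ref{prop:main}). The first step adapts Chevalley's proof of the conjugacy of Cartan subalgebras; compare the generic tori of \cite{BFS14}. The later steps need information modulo higher powers of $2$. We obtain it by lifting units to characteristic $0$ and applying the $2$-adic logarithm, a standard tool for Whitehead groups \cite{Oli88}. Our substitutions of the first kind resemble the automorphisms of quantum tori in \cite{FG09}. Passing to a cover on which they become automorphisms is in the spirit of R\"ohl \cite{Roh90}.

\section{Notation and general results}

\subsection{Notation}
Extending scalars, we assume that $F$ is algebraically closed of characteristic $2$. For a finite $2$-group $X$ we write $\ZZ(X)$ for its center, $I(X)$ for the augmentation ideal of $FX$ and $V(FX)=1+I(X)$. We use $[a,b]=a^{-1}b^{-1}ab$ for units, and $[A,A]$ for the span of the elements $ab-ba$ of an algebra $A$. For an additively written abelian group $M$, the standard basis of its group ring is denoted $x^m$, $m\in M$. Tensor products are over $\mathbb Z$.

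Throughout, $G$ is a $2$-group of class $2$ and $H\le V(FG)$ is a second group basis of $FG$. It is known that $H$ has class $2$ \cite[Theorem 2]{BK07}, that $G/G'\cong H/H'$ and that $\exp(G)=\exp(H)$; see \cite[Section 2]{MS25}. In particular $|G'|=|H'|$. We set
\[
Z=\ZZ(G),\qquad K=G/Z,\qquad L=H/\ZZ(H).
\]
We write $K$ and $L$ additively, and also $G'$ when it occurs in a tensor product or as the target of a bilinear map. Commutation gives epimorphisms $\omega:\Lambda^2K\to G'$ and $\omega_H:\Lambda^2L\to H'$. An \emph{isoclinism} is a pair of isomorphisms $u:L\to K$ and $\theta:H'\to G'$ with $\theta\circ\omega_H=\omega\circ\Lambda^2u$.

For $m\in K$ let $C_m=\omega(m,K)$. The conjugacy class of an element $g$ with image $m$ is $gC_m$. If $C_m$ is non-trivial and cyclic, let $\chi_m:K\to C_m/2C_m=\F_2$ be induced by $\omega(m,-)$. The same notation is used for $L$. As $C_{2m}=2C_m$, the group $G$ has a class of length $2$ if and only if some $C_m$ is non-trivial and cyclic.

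We have $\ZZ(FG)=FZ\oplus\mathfrak c$, where $\mathfrak c=\ZZ(FG)\cap[FG,FG]$ is a nilpotent ideal of $\ZZ(FG)$ spanned by the non-central class sums. The ideal $I(Z)FG$ is generated by $\ZZ(FG)\cap I(G)$. It is therefore \emph{canonical}: it is respected by every isomorphism between group algebras of $2$-groups of class $2$. A bar denotes passage to the quotient $FK$ by this ideal.

\begin{lemma}\label{lem:generation}
Let $\mathfrak n$ be a nilpotent $F$-algebra spanned by $s_1,\dots,s_d$. Then the group $1+\mathfrak n$ is generated by the elements $1+ts_i$, $t\in F$.
\end{lemma}

\begin{proof}
The map $(t_i)\mapsto\prod_i(1+t_is_i)$ has surjective differential at $0$. So the subgroup in question contains a dense open subset of the connected algebraic group $1+\mathfrak n$, and hence is the whole group.
\end{proof}

\subsection{Derivations of the central quotient}
Let $M$ be a finite abelian $2$-group. For $\chi\in\Hom(M,F)$ let $D_\chi$ be the derivation $x^m\mapsto\chi(m)x^m$ of $FM$, and let $\tor_M$ be the space of all $D_\chi$. Then $\Der(FM)=\bigoplus_m x^m\tor_M$. The module of K\"ahler differentials of $FM$ is $FM\otimes M$, with $dx^m=x^m\otimes m$. For units put $\dlog a=a^{-1}da$. For a derivation $E$ put
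\[
\iota_E(a,b)=a^{-1}E(a)\dlog b-b^{-1}E(b)\dlog a .
\]
We extend $\iota_E(l\wedge l')=\iota_E(x^l,x^{l'})$ additively to $\Lambda^2M$.

Consider the elements $\sum_i\bar a_i\,d\bar b_i$ of $FK\otimes K$, with $a_i,b_i\in FG$. Let $S_0(G)$ consist of those with $\sum_i(a_ib_i-b_ia_i)=0$, and $S_1(G)$ of those for which this sum is central. By definition, both subspaces are respected by isomorphisms of group algebras of $2$-groups of class $2$. For $m\in K$ define an $F$-linear map
\[
\beta_m:FK\otimes K\to F\otimes C_m,\qquad \beta_m(x^m\otimes n)=1\otimes\omega(m,n),
\]
which vanishes on $x^{m'}\otimes K$ for $m'\neq m$.

\begin{lemma}\label{lem:S}
$S_0(G)$ is the common kernel of all $\beta_m$, and $S_1(G)$ is the common kernel of the $\beta_m$ with $|C_m|>2$.
\end{lemma}

\begin{proof}
The space $[FG,FG]$ is the direct sum of the spaces $gI(C_{\bar g})$, one for each conjugacy class. Since $I(C_m)/I(C_m)^2\cong F\otimes C_m$, there is a linear map $\beta'_m:[FG,FG]\to F\otimes C_m$ which sends $g(z-1)$, for $z\in C_{\bar g}$, to $1\otimes z$ if $\bar g=m$ and to $0$ otherwise. Checking on group elements gives $\beta_m(\bar a\,d\bar b)=\beta'_m(ab-ba)$. On a class sum lying over $m$, the value of $\beta'_m$ is the product of all elements of $C_m$. This product lies in $2C_m$ unless $|C_m|=2$. So $S_0(G)$ and $S_1(G)$ lie in the stated kernels.

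Conversely, let $g,h\in G$ have images $m,n$, and put $a=gh^{-1}$, $b=h$. Then $\bar a\,d\bar b=x^m\otimes n$. The element $ab-ba$ is zero if $\omega(m,n)=0$ and central if $|C_m|\le2$. Such elements $x^m\otimes n$ span the two kernels.
\end{proof}

Define
\[
\g(G)=\{E\in\Der(FK):\ \iota_E(\Lambda^2K)\subseteq S_1(G),\ \ \iota_E(\ker\omega)\subseteq S_0(G)\}.
\]

\begin{lemma}\label{lem:g}
We have $\g(G)=\bigoplus_{m\in K}x^m\{D_\chi:\chi\in\h_m\}$, where
\begin{enumerate}
\item $\h_0=\Hom(K,F)$;
\item $\h_m=0$ if $C_m$ is not cyclic;
\item $\h_m=F\chi_m$ if $C_m$ is cyclic of order greater than $2$;
\item $\h_m=\{\chi:\chi\wedge\chi_m=\lambda\circ\omega\text{ for some }\lambda\in\Hom(G',F)\}$ if $|C_m|=2$.
\end{enumerate}
Each $\h_m$ is spanned by $\F_2$-valued maps, and $\h_{am}=\h_m$ for odd $a$.
\end{lemma}

\begin{proof}
Let $E=\sum_m x^mD_{\chi^{(m)}}$. Then
\[
\beta_m(\iota_E(l\wedge l'))=\chi^{(m)}(l)\otimes\omega(m,l')-\chi^{(m)}(l')\otimes\omega(m,l).
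\]
By Lemma~\ref{lem:S}, $E\in\g(G)$ if and only if this alternating map vanishes identically when $|C_m|>2$, and vanishes on $\ker\omega$ when $|C_m|=2$. As $\omega(m,-)$ maps $K$ onto $C_m$, this gives the stated description. The conditions are linear and defined over $\F_2$, and they do not change when $m$ is replaced by an odd multiple.
\end{proof}

\begin{lemma}\label{lem:induced}
A derivation $D$ of $FG$ which preserves $I(Z)FG$ induces an element of $\g(G)$.
\end{lemma}

\begin{proof}
Put $e(g)=g^{-1}D(g)$. On $G'$ the map $e$ is additive and has central values. Applying $D$ to $gh=hg[g,h]$ gives
\[
\bigl(h^{-1}e(g)h-e(g)\bigr)-\bigl(g^{-1}e(h)g-e(h)\bigr)=e([g,h]).
\]
The first bracket is $ab-ba$ for $a=h^{-1}e(g)$ and $b=h$, and then $\bar a\,d\bar b=\overline{e(g)}\dlog\bar h$. The second bracket is similar. Hence $\iota_{\bar D}(\xi)\in S_1(G)$ for all $\xi\in\Lambda^2K$, and $\iota_{\bar D}(\xi)\in S_0(G)$ if $\omega(\xi)=0$.
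\end{proof}

\section{Commutator relations between units}

Let $W$ be the ring of Witt vectors of $F$. It is a complete discrete valuation ring with $W/2W=F$; let $\mathbb K$ be its field of fractions. We define $d:WK\to WK\otimes K$ and $\dlog$ by the same formulas as over $F$. We extend $\omega$ to a $WK$-bilinear map on $WK\otimes K$ with values in $WK\otimes G'$. As $W$ is torsion-free, $W\otimes C$ embeds in $W\otimes G'$ for every $C\le G'$.

\begin{proposition}\label{prop:key}
Let $a_i,b_i\in V(FG)$ be such that $c=\prod_i[a_i,b_i]$ is central, and let $c_0$ be the component of $c$ in $FZ$. Choose any preimages $\tilde a_i,\tilde b_i\in WK$ of $\bar a_i,\bar b_i$, and write
\[
\sum_i\omega(\dlog\tilde a_i,\dlog\tilde b_i)=\sum_{m\in K}x^mP_m,\qquad P_m\in W\otimes G'.
\]
\begin{enumerate}
\item If $|C_m|>2$, then $P_m\in W\otimes2C_m$.
\item If $c=1$, then $P_m\in W\otimes 2C_m$ for every $m$. In particular $P_0=0$.
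\item If $G$ has no class of length $2$, then $c_0\in G'$ and $P_0=1\otimes c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=WG$, and let $\mathfrak a$ be the kernel of $A\to W[G/G']$. The cosets of $Z$ give a $K$-grading of $A$, for which $\mathfrak a$ and $[A,A]$ are graded. Subscripts $m\in K$ denote homogeneous components. There is a graded $A$-bimodule homomorphism
\[
\psi:\mathfrak a\to WK\otimes G',\qquad g(z-1)\mapsto x^{\bar g}\otimes z\quad(g\in G,\ z\in G').
\]
It vanishes on $\mathfrak a^2$, so $a\mapsto\psi(a-1)$ is a homomorphism on $1+\mathfrak a$. Checking on group elements gives $\psi(ab-ba)=\omega(d\bar a,d\bar b)$, where the bar now means the image in $WK$. In particular $\psi([A,A])_m\subseteq W\otimes C_m$.

Choose units of $A$ which map to $a_i,b_i$ in $FG$ and to $\tilde a_i,\tilde b_i$ in $WK$. This is possible since $2A$ maps onto $2WK$. Let $\kappa\in1+\mathfrak a$ be the corresponding product of commutators. Then $\kappa$ lifts $c$, and $\psi(\kappa-1)=\sum_mx^mP_m$.

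We construct a second lift of $c$. We have $c\in 1+I(G')FG$ and $\mathfrak c\subseteq I(G')FG$, so $c_0\in1+I(G')FZ$ and $c\in c_0(1+\mathfrak c)$. By Lemma~\ref{lem:generation}, $c$ therefore has a lift
\[
\tilde c=\tilde c_0\prod_j(1+t_jg_j\nu_j),\qquad \nu_j=\sum_{z\in C_{\bar g_j}}(z-1),
\]
with $\tilde c_0\in WZ\cap(1+\mathfrak a)$, $t_j\in W$ and $g_j\in G\setminus Z$. If $c=1$ we take $\tilde c=1$. The element $z_j=\psi(\nu_j)$ is the product of the elements of $C_{\bar g_j}$. It has order at most $2$, and it lies in $2C_{\bar g_j}$ unless $|C_{\bar g_j}|=2$. Since $\mathfrak a\cap2A=2\mathfrak a$, we can write $\kappa=\tilde c(1+2y)$ with $y\in\mathfrak a$. Thus
\begin{equation}\label{eq:P}
\sum_mx^mP_m=\psi(\tilde c_0-1)+\sum_jt_jx^{\bar g_j}\otimes z_j+\psi(2y).
\end{equation}

To control $y$ we take logarithms. The logarithmic series converges in $\mathbb KG$ on preimages of $V(FG)$, and
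\[
\log(ab)\equiv\log a+\log b \pmod{[\mathbb KG,\mathbb KG]};
\]
see \cite[Chapter 2]{Oli88}. Indeed $\operatorname{tr}\log=\log\det$ in every irreducible representation over an algebraic closure of $\mathbb K$. In particular $\log\kappa\in[\mathbb KG,\mathbb KG]$.

We have $\log(1+2y)\in2y+2\mathfrak a^2$. With $q_j=|C_{\bar g_j}|$ we have $\nu_j^2=-q_j\nu_j$, and so
\[
\log(1+t_jg_j\nu_j)=\sum_{k\ge1}\frac{q_j^{k-1}}{k}\,t_j^kg_j^k\nu_j .
\]
The term with $k=1$ lies in $[A,A]$. The terms with $k\ge2$ lie in $2A\nu_j$, except when $k=q_j=2$. In that case $g_j^2\in Z$, and the term lies in $WZ$. Note that $\psi(2A\nu_j)=0$. Adding up, we find
\begin{equation}\label{eq:log}
\log\tilde c_0+s+w\in[\mathbb KG,\mathbb KG],\qquad s\in WZ,\quad w\in2\mathfrak a,\quad\psi(w)=\psi(2y),
\end{equation}
where $s=0$ if no $q_j$ equals $2$.

Let $m\ne0$. Then \eqref{eq:log} gives $w_m\in2A\cap[\mathbb KG,\mathbb KG]$. This intersection is $2[A,A]$, because $A/[A,A]$ is $W$-free. Hence $\psi(2y)_m\in W\otimes2C_m$, and (1) follows from \eqref{eq:P}. The component of degree $0$ of $[\mathbb KG,\mathbb KG]$ is zero, so
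\begin{equation}\label{eq:zero}
\log\tilde c_0+s+w_0=0 .
\end{equation}
If $c=1$, this gives $w_0=0$, and (2) follows.

In case (3) we have $s=0$, so $\log\tilde c_0$ is twice an element of the augmentation ideal of $WZ$. The exponential series converges on such elements, with values congruent to $1$ modulo $2$. So $v=\tilde c_0\exp(-\log\tilde c_0)$ is a lift of $c_0$ with augmentation $1$ and $\log v=0$. Every character of $Z$ therefore takes $v$ to a root of unity of $2$-power order.

We now argue as in Higman's theorem \cite{Hig40}. By Fourier inversion, the coefficients $v_z$ of $v$ lie in $W\cap|Z|^{-1}\mathbb Z[\zeta]$ for a root of unity $\zeta$ of $2$-power order. As $\mathbb K$ is unramified, they are rational, and hence integers. Parseval's identity gives $\sum_zv_z^2=1$, so $v\in Z$. Thus $c_0\in Z\cap(1+I(G')FZ)=G'$. We may now repeat the construction with $\tilde c_0=c_0$. Then \eqref{eq:zero} gives $w_0=0$, and \eqref{eq:P} gives $P_0=1\otimes c_0$.
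\end{proof}

\section{Proof of Theorem~\ref{thm:isoclinism}: the commutator map}

\subsection{Automorphisms of a cover}
Let $h_1,\dots,h_r$ generate $H$, let $l_i\in L$ be their images, and let $q=\exp(H)$. Let $\Hh$ be the subgroup of $H\times(\mathbb Z/q^2)^r$ generated by the elements $y_i=(h_i,\epsilon_i)$, where $\epsilon_1,\dots,\epsilon_r$ is the standard basis. Then $\Hh'=H'$ and $\Hh/\Hh'\cong(\mathbb Z/q^2)^r$. Moreover $\Hh/\ZZ(\Hh)=L$, with the same commutator map $\omega_H$. So $S_i(\Hh)=S_i(H)$ and $\g(\Hh)=\g(H)$ by Lemmas~\ref{lem:S} and~\ref{lem:g}. From now on we write $\g=\g(H)$.

Comparing orders, we see that $\Hh$ is defined by the following relations: $y_i^{q^2}=1$, the commutators $[y_i,y_j]$ are central, and they satisfy all relations which they satisfy in $H'$.

\begin{lemma}\label{lem:moves}
Let $0\ne n\in L$, and let $0\neq\chi\in\h_n$ be $\F_2$-valued. There are automorphisms $\gamma_t$ of $F\Hh$, for $t\in F\setminus\{1\}$, which depend polynomially on $t$, such that $\gamma_0$ is the identity and the induced automorphisms of $FL$ satisfy
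\[
\bar\gamma_t(x^{l_i})=x^{l_i}\bigl(1+t(x^n-1)\bigr)^{e_i}.
\]
Here the $e_i\ge0$ are integers with $e_i\equiv\chi(l_i)\bmod 2$. In particular, the derivative of $\bar\gamma_t$ at $t=0$ is $(x^n-1)D_\chi$.
\end{lemma}

\begin{proof}
Let $g\in\Hh$ map to $n$, let $z$ generate $C_n$, and put $f(s)=1+t(s-1)$. The subgroup $N=\langle g,z\rangle$ is abelian and normal. We construct elements $y_i'\in y_iV(FN)$ which satisfy the relations of $\Hh$.

\emph{First kind: $|C_n|>2$.} Then $\chi=\chi_n$. Choose $e_i\ge0$ with $y_i^{-1}gy_i=gz^{e_i}$, and put
\[
f_e=\prod_{k=0}^{e-1}f(gz^k),\qquad y_i'=y_if_{e_i}.
\]
Then $y_i'y_j'=y_iy_jf_{e_i+e_j}$, and so $[y_i',y_j']=[y_i,y_j]$.

\emph{Second kind: $|C_n|=2$.} Then $\chi\wedge\chi_n=\lambda\circ\omega_H$ for some $\lambda:H'\to\F_2$. Let $e_i\in\{0,1\}$ represent $\chi(l_i)$, and put $y_i'=y_if(g)^{e_i}$. The element
\[
\eta=f(gz)f(g)^{-1}=1+tg(1+z)f(g)^{-1}
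\]
satisfies $\eta^2=1$. It is central, because every $g^k(1+z)$ is central. We have $y_j^{-1}f(g)y_j=f(g)\eta^{\chi_n(l_j)}$. Therefore $[y_i',y_j']=c\,\eta^{\lambda(c)}$ for $c=[y_i,y_j]$. The map $c\mapsto c\,\eta^{\lambda(c)}$ is a homomorphism from $H'$ to the central units.

In both cases write $y_i'=y_iv$. Then $(y_iv)^q=y_i^qv_1\cdots v_q$, where the $v_k\in FN$ are conjugates of $v$ under powers of $y_i$. Here $y_i^q$ is central, and $v_k^q=v^q$ since $z^q=1$. So $(y_iv)^{q^2}=v^{q^2}=1$.

Thus $y_i\mapsto y_i'$ defines an endomorphism $\gamma_t$ of $F\Hh$. Its determinant on $I(\Hh)/I(\Hh)^2$ is $1+t\chi(n)$, so it is an automorphism for $t\ne1$.
\end{proof}

For $k\ge0$ let $\Gamma_k\le\Aut(FL)$ be generated by the maps $\bar\gamma_t$ of Lemma~\ref{lem:moves} with $n\in2^kL$. It is a closed connected subgroup \cite[Proposition 2.2]{Bor91}, and each of its elements is induced by an automorphism of $F\Hh$.

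The space $\g$ is spanned by $\tor_L$ and the derivations $(x^n-1)D_\chi$ of Lemma~\ref{lem:moves}. All of these are induced by derivations of $F\Hh$ which preserve $I(\ZZ(\Hh))F\Hh$. By Lemma~\ref{lem:induced}, $\g$ is exactly the set of derivations induced in this way. So $\g$ is a Lie algebra, and it is stable under conjugation by $\Gamma_0$.

Let $\pi:F\Hh\to FH=FG$ be the natural map. A \emph{frame} is a map $\varphi=\pi\circ\gamma$, where $\gamma$ lies in the group generated by the automorphisms of Lemma~\ref{lem:moves}. A frame is surjective. It induces an isomorphism $\bar\varphi:FL\to FK$, which carries $S_i(H)$ onto $S_i(G)$ for $i=0,1$. Our aim is the following.

\begin{proposition}\label{prop:main}
There are a frame $\varphi$ and a group isomorphism $u:L\to K$ such that $\bar\varphi(x^l)=x^{u(l)}$ for all $l\in L$.
\end{proposition}

For an abelian $2$-group $M$ put $M_k=2^kM$ and $U_k(M)=V(FM_k)$, and identify $M$ with the group of the $x^m$. Note that $FM_k$ is the set of $2^k$-th powers in $FM$. We say that an algebra isomorphism $\alpha:FL\to FK$ has \emph{depth} $k$ if $\alpha(L)\subseteq K\,U_k(K)$. Since $U_k(K)=1$ for large $k$, Proposition~\ref{prop:main} follows from Lemmas~\ref{lem:first} and~\ref{lem:step} below.

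\subsection{The first step}

\begin{lemma}\label{lem:first}
There is a frame $\varphi$ such that $\bar\varphi$ has depth $1$.
\end{lemma}

\begin{proof}
Use $\bar\pi$ to identify $FL$ and $FK$ with a single algebra $B$, with radical $I$. For $\chi\in\Hom(K,F)$, the map $g\mapsto\chi(\bar g)g$ extends to a derivation of $FG=FH$ which preserves $I(Z)FG$. Lemma~\ref{lem:induced}, applied to $H$, shows that $\tor_K\subseteq\g$.

Let $\g_0$ be the span of the derivations $(x^n-1)D_\chi$ with $n\in L$ and $\chi\in\h_n$. Then $\g=\tor_L\oplus\g_0$, and $\g_0$ lies in the tangent space of $\Gamma_0$ at the identity. The elements of $\g_0$ map $B$ into $I$, and no non-zero element of $\tor_K$ does so. Both $\tor_K$ and $\tor_L$ have dimension $\dim I/I^2$. Hence also $\g=\tor_K\oplus\g_0$.

Let $M$ be $K$ or $L$. The centralizer of $\tor_M$ in $\g$ is $\mathfrak z_M=\g\cap(FM_1)\tor_M$. An element $D=\sum_if_iD_{\chi_i}$ of $\mathfrak z_M$, with $f_i\in FM_1$, acts on $x^mFM_1$ as multiplication by $\sum_i\chi_i(m)f_i$. Call $D$ \emph{regular} if the augmentations of these elements are distinct for distinct $m\in M/M_1$. The generalized eigenspaces of a regular element on $B$ are then exactly the spaces $x^mFM_1$.

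The regular elements form an open subset $\mathfrak z_M^{\rm reg}$ of $\mathfrak z_M$. As $F$ is infinite, it contains some $D_\chi\in\tor_M$. The operator $\operatorname{ad}D_\chi$ acts on $x^m\tor_M$ as the scalar $\chi(m)$, which is zero only for $m\in M_1$. Therefore
\[
\g=\mathfrak z_M+[\g,D_\chi]=\mathfrak z_M+[\g_0,D_\chi].
\]
So the morphism
\[
\Gamma_0\times\mathfrak z_M^{\rm reg}\to\g,\qquad(\gamma,D)\mapsto\gamma D\gamma^{-1},
\]
has surjective differential at $(1,D_\chi)$, and its image contains a dense open subset of $\g$.

The images for $M=K$ and $M=L$ must meet. Hence some $\gamma\in\Gamma_0$ conjugates an element of $\mathfrak z_L^{\rm reg}$ to an element of $\mathfrak z_K^{\rm reg}$. Then $\gamma$ maps each $x^lFL_1$ onto some $x^mFK_1$, so $\bar\pi\gamma$ has depth $1$.
\end{proof}

\subsection{The induction step}
Fix $k\ge1$. Let $M$ be an abelian $2$-group, and let $O(M)$ be the $F$-span of the $x^m$ with $m\in M_k\setminus M_{k+1}$. We first define a map $\delta$ with values in $O(M)$, which measures the failure to have depth $k+1$.

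By Lemma~\ref{lem:generation}, each $b\in U_k(M)$ is a product of factors $1+t(x^n-1)$ with $n\in M_k$. Lifting each $t$ to $W$ gives a lift $\tilde b\in WM_k$, which we call a \emph{standard lift}. Write
\begin{equation}\label{eq:J}
\dlog\tilde b=\sum_{m\in M_k}x^m\otimes J_m,\qquad J_m\in W\otimes M_k .
\end{equation}
Then $J_m$ is a $W$-linear combination of elements $n\in M_k$ with $m\in\langle n\rangle$. If $m\notin M_{k+1}$, each such $n$ generates $\langle m\rangle$, so $J_m=\tilde\delta_m\otimes m$ for some $\tilde\delta_m\in W$. Let $\delta_m\in F$ be the residue of $\tilde\delta_m$, and put
\[
\delta(b)=\sum_{m\in M_k\setminus M_{k+1}}\delta_mx^m\in O(M).
\]
This element is characterized by
\begin{equation}\label{eq:delta}
b^{-1}D(b)\equiv D(\delta(b))\pmod{FM_{k+1}}\qquad\text{for all }D\in\tor_{M_k}\subseteq\Der(FM_k).
\end{equation}
So $\delta$ does not depend on the choices made, and it is a homomorphism of algebraic groups $U_k(M)\to O(M)$. It vanishes on $M_k=M\cap U_k(M)$, and we extend it to $M\,U_k(M)$ by $\delta(M)=0$.

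\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item The kernel of $\delta$ is $M\,U_{k+1}(M)$.
\item If $\alpha:FL\to FK$ has depth $k$, then $\alpha(O(L))=O(K)$, and $\delta(\alpha(b))=\alpha(\delta(b))$ for $b\in U_k(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\delta$ vanishes on $M\,U_{k+1}(M)$. Let $b\in U_k(M)$ with $\delta(b)=0$, and let $D=D_\chi$ with $\chi:M_k\to\F_2$. Then $e=b^{-1}D(b)$ lies in $FM_{k+1}$, so $D(e)=0$. Since $D^2=D$, we get $e^2=e$, and so $e\in\{0,1\}$. Thus $b$ is a common eigenvector of all these $D$, which means that $b\in x^mFM_{k+1}$ for some $m$.

(2) We have $\alpha(L_k)\subseteq K_kU_{2k}(K)\subseteq K_kU_{k+1}(K)$. So $\alpha$ carries the grading of $FL_k$ by $L_k/L_{k+1}$ to the grading of $FK_k$ by $K_k/K_{k+1}$. Hence it carries $O(L)$ to $O(K)$ and $\tor_{L_k}$ to $\tor_{K_k}$. Now apply \eqref{eq:delta}.
\end{proof}

For $\alpha$ of depth $k$ define $\Delta(\alpha)\in\Hom(L,O(K))$ by $\Delta(\alpha)(l)=\delta(\alpha(x^l))$. Then $\alpha$ has depth $k+1$ if and only if $\Delta(\alpha)=0$. These definitions and Lemma~\ref{lem:delta} apply also with $L$ in place of $K$. Every $\gamma\in\Gamma_k$ satisfies $\gamma(x^l)\in x^lU_k(L)$. So $\alpha\gamma$ has depth $k$, and Lemma~\ref{lem:delta}(2) gives
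\begin{equation}\label{eq:cocycle}
\Delta(\alpha\gamma)=\Delta(\alpha)+\alpha\circ\Delta(\gamma).
\end{equation}
We identify $e\in\Hom(L,FL)$ with the derivation $x^l\mapsto x^le(l)$, and put
\[
\mathfrak e=\g\cap\Hom(L,O(L))=\bigoplus_{n\in L_k\setminus L_{k+1}}x^n\{D_\chi:\chi\in\h_n\}.
\]

\begin{lemma}\label{lem:onto}
$\Delta(\Gamma_k)=\mathfrak e$.
\end{lemma}

\begin{proof}
An element $\gamma\in\Gamma_k$ commutes with $\tor_L$, since $k\ge1$. So the map $e\mapsto\gamma\circ e$ on $\Hom(L,FL)$ is conjugation of derivations by $\gamma$, and it preserves $\mathfrak e$.

For a generator $\bar\gamma_t$ of $\Gamma_k$ belonging to $n$ and $\chi$ we have
\[
\Delta(\bar\gamma_t)=\delta\bigl(1+t(x^n-1)\bigr)D_\chi .
\]
This is zero if $n\in L_{k+1}$. Otherwise it is a linear combination of the $x^{an}D_\chi$ with $a$ odd, and its derivative at $t=0$ is $x^nD_\chi$. By Lemma~\ref{lem:g} it lies in $\mathfrak e$.

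By \eqref{eq:cocycle}, $\gamma*e=\Delta(\gamma)+\gamma\circ e$ therefore defines an algebraic action of $\Gamma_k$ on $\mathfrak e$. The orbit of $0$ is $\Delta(\Gamma_k)$. It is dense, because the derivatives $x^nD_\chi$ span $\mathfrak e$. The group $\Gamma_k$ acts trivially on $I(L)/I(L)^2$, so it is unipotent. Orbits of unipotent groups on affine varieties are closed \cite[Proposition 4.10]{Bor91}. Hence the orbit is all of $\mathfrak e$.
\end{proof}

\begin{lemma}\label{lem:step}
If $\varphi$ is a frame and $\bar\varphi$ has depth $k\ge1$, then there is a frame $\varphi'$ such that $\bar\varphi'$ has depth $k+1$.
\end{lemma}

\begin{proof}
Put $e=\bar\varphi^{-1}\circ\Delta(\bar\varphi)\in\Hom(L,O(L))$. It suffices to show that $e\in\g$. Indeed, Lemma~\ref{lem:onto} then provides $\gamma\in\Gamma_k$ with $\Delta(\gamma)=-e$, and $\Delta(\bar\varphi\gamma)=0$ by \eqref{eq:cocycle}.

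For $l\in L$ write $\bar\varphi(x^l)=x^{u(l)}b_l$ with $u(l)\in K$ and $b_l\in U_k(K)$. Choose standard lifts $\tilde b_l$, with coefficients $J_m(l)$, $\tilde\delta_m(l)$ and $\delta_m(l)$ as above. As $b_l$ is a square, $\dlog\bar\varphi(x^l)=1\otimes u(l)$ in $FK\otimes K$. Hence the image of $\iota_e(l\wedge l')$ under $\bar\varphi$ is
\[
\sum_{m\in K_k\setminus K_{k+1}}\bigl(\delta_m(l)x^m\otimes u(l')-\delta_m(l')x^m\otimes u(l)\bigr).
\]
For $m\in K_k\setminus K_{k+1}$, the value of $\beta_m$ on this element is
\begin{equation}\label{eq:beta}
\delta_m(l)\otimes\omega(m,u(l'))-\delta_m(l')\otimes\omega(m,u(l))\in F\otimes C_m ,
\end{equation}
and all other $\beta_m$ vanish on it.

Fix $m\in K_k\setminus K_{k+1}$. The coefficient of $x^m$ in $\omega\bigl(\dlog(x^{u(l)}\tilde b_l),\dlog(x^{u(l')}\tilde b_{l'})\bigr)$ is
\begin{equation}\label{eq:coefficient}
\tilde\delta_m(l)\otimes\omega(m,u(l'))-\tilde\delta_m(l')\otimes\omega(m,u(l))+\sum_{n+n'=m}\omega(J_n(l),J_{n'}(l')),
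\end{equation}
where $n,n'\in K_k$. We claim that each term of the last sum lies in $W\otimes2C_m$. One of $n,n'$ is outside $K_{k+1}$, and by symmetry we may assume that it is $n$. Then $J_n(l)$ is a multiple of $n$. By the description following \eqref{eq:J} we have $\omega(n',J_{n'}(l'))=0$. Hence
\[
\omega(n,J_{n'}(l'))=\omega(m,J_{n'}(l')),
\]
and this lies in $W\otimes2C_m$ since $J_{n'}(l')\in W\otimes2K$. This proves the claim. So \eqref{eq:coefficient} lies in $W\otimes C_m$, and its reduction modulo $W\otimes2C_m$ is \eqref{eq:beta}.

Now let $\xi=\sum_i n_i\wedge n_i'\in\Lambda^2L$. Let $a_i,b_i\in V(FG)$ be the images under $\varphi$ of preimages of $n_i,n_i'$ in $\Hh$. Then $\prod_i[a_i,b_i]=\varphi(\omega_H(\xi))$. This element is central because $\varphi$ is surjective, and it equals $1$ if $\xi\in\ker\omega_H$. Apply Proposition~\ref{prop:key} with the lifts $x^{u(l)}\tilde b_l$. It shows that $\beta_m(\bar\varphi(\iota_e(\xi)))=0$ whenever $|C_m|>2$, and that this holds for all $m$ if $\xi\in\ker\omega_H$.

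By Lemma~\ref{lem:S}, $\bar\varphi(\iota_e(\xi))$ lies in $S_1(G)$, and it lies in $S_0(G)$ if $\xi\in\ker\omega_H$. Since $\bar\varphi$ carries $S_i(H)$ onto $S_i(G)$, this says that $e\in\g$.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}.

\begin{proof}[Proof of Theorem~\ref{thm:isoclinism}]
Let $\varphi$ and $u$ be as in Proposition~\ref{prop:main}, and let $\xi=\sum_in_i\wedge n_i'\in\ker\omega_H$. Apply Proposition~\ref{prop:key}(2) to the images under $\varphi$ of preimages of $n_i,n_i'$ in $\Hh$, with the lifts $x^{u(n_i)}$ and $x^{u(n_i')}$. It gives
\[
1\otimes\omega(\Lambda^2u(\xi))=P_0=0 .
\]
As $G'$ embeds in $W\otimes G'$, there is a homomorphism $\theta:H'\to G'$ with $\theta\circ\omega_H=\omega\circ\Lambda^2u$. It is surjective, and $|H'|=|G'|$. So $(u,\theta)$ is an isoclinism.
\end{proof}

\section{Proof of Theorems~\ref{thm:rigid} and~\ref{thm:homocyclic}: the power map}

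Choose the generators $h_1,\dots,h_r$ of $H$ so that their images form a basis of $H/H'$, say of orders $q_1,\dots,q_r$. Put $c_i=h_i^{q_i}\in H'$.

\begin{lemma}\label{lem:hom}
Let $(u,\theta)$ be an isoclinism, and let $g_i\in G$ have image $u(l_i)$ in $K$. If $g_i^{q_i}\in\theta(c_i)Z^{q_i}$ for all $i$, then there is a homomorphism $H\to G$ which induces $u$ on the central quotients.
\end{lemma}

\begin{proof}
After multiplying the $g_i$ by central elements we have $g_i^{q_i}=\theta(c_i)$. The group $H$ is defined by the relations $h_i^{q_i}=c_i$, the centrality of the $[h_i,h_j]$, and the relations among these commutators. The $g_i$ satisfy all of them.
\end{proof}

\begin{lemma}\label{lem:fitting}
If there are homomorphisms $\sigma:H\to G$ and $\tau:G\to H$ which induce isomorphisms on the central quotients, then $G\cong H$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ such that $e=(\sigma\tau)^k$ and $e'=(\tau\sigma)^k$ are idempotent. They induce the identity on the central quotients, so their kernels are central. Hence $G=e(G)\times\ker e$ and $H=e'(H)\times\ker e'$. The map $\sigma$ restricts to an isomorphism $e'(H)\to e(G)$. Since $G/G'\cong H/H'$, cancellation for finite abelian groups gives $\ker e\cong\ker e'$.
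\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homocyclic}]
As $G/G'\cong H/H'$ and $\exp(G)=\exp(H)$, the group $H$ also satisfies the hypothesis, and every $q_i$ equals $\exp(G)$. So $c_i=1=g_i^{q_i}$, and Lemma~\ref{lem:hom} applies to the isoclinism of Theorem~\ref{thm:isoclinism}. By symmetry there is also a homomorphism in the other direction. Lemma~\ref{lem:fitting} gives $G\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Theorem~\ref{thm:isoclinism}, $H$ has no class of length $2$ either. So $\h_n=0$ for $0\ne n\in L$, and $\pi$ is the only frame. By Proposition~\ref{prop:main}, the image in $FK$ of an element $h\in H$ is $x^{u(l)}$, where $l$ is the image of $h$ in $L$. Here $u$ belongs to an isoclinism $(u,\theta)$.

Let $\rho:FG\to FZ$ be the linear map which fixes $Z$ and sends $G\setminus Z$ to $0$. Write $c\in H'$ as a product of commutators of elements of $H$, and apply Proposition~\ref{prop:key}(3) with the lifts $x^{u(l)}$. This gives $\rho(c)=\theta(c)$.

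Write $h_i=\sum_ga_gg$ with $a_g\in F$, and let $g_i\in G$ have image $u(l_i)$. The sum of the $a_g$ over a coset of $Z$ is $1$ for $g_iZ$ and $0$ for all other cosets. As $q_il_i=0$, we have $g_i^{q_i}\in Z$. The map $\rho$ vanishes on $[FG,FG]$, and $h_i^{q_i}\equiv\sum_ga_g^{q_i}g^{q_i}$ modulo $[FG,FG]$ by \cite[Lemma 2.3.1]{Pas77}. Therefore
\[
\theta(c_i)=\rho(h_i^{q_i})=\sum_{g^{q_i}\in Z}a_g^{q_i}g^{q_i}.
\]
Modulo $Z^{q_i}$, the element $g^{q_i}$ depends only on $gZ$. So in $F[Z/Z^{q_i}]$ the right-hand side becomes $g_i^{q_i}$. Thus $g_i^{q_i}\in\theta(c_i)Z^{q_i}$, and Lemma~\ref{lem:hom} applies. By symmetry and Lemma~\ref{lem:fitting} we conclude that $G\cong H$.
\end{proof}

When classes of length $2$ occur, the automorphisms of Lemma~\ref{lem:moves} need not preserve the kernel of $\pi$, so they can change the relations $h_i^{q_i}=c_i$. By Lemmas~\ref{lem:hom} and~\ref{lem:fitting}, the modular isomorphism problem for $2$-groups of class $2$ is now equivalent to the following.

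\begin{problem}\label{prob}
Let $G$ and $H$ be $2$-groups of class $2$ with classes of length $2$ and with $FG\cong FH$. Is there always an isoclinism which satisfies the hypothesis of Lemma~\ref{lem:hom}?
\end{problem}

\begin{thebibliography}{GMR22}

\bibitem[BK07]{BK07} C. Bagi\'nski and A. Konovalov, \emph{The modular isomorphism problem for finite $p$-groups with a cyclic subgroup of index $p^2$}, Groups St Andrews 2005, Vol. 1, Cambridge Univ. Press, 2007, 186--193.

\bibitem[BFS14]{BFS14} J.-M. Bois, R. Farnsteiner and B. Shu, \emph{Weyl groups for non-classical restricted Lie algebras and the Chevalley restriction theorem}, Forum Math. 26 (2014), 1333--1379.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bra63]{Bra63} R. Brauer, \emph{Representations of finite groups}, Lectures on Modern Mathematics, Vol. I, Wiley, 1963, 133--175.

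\bibitem[BdR21]{BdR21} O. Broche and \'A. del R\'io, \emph{The modular isomorphism problem for two generated groups of class two}, Indian J. Pure Appl. Math. 52 (2021), 721--728.

\bibitem[Dre89]{Dre89} V. Drensky, \emph{The isomorphism problem for modular group algebras of groups with large centres}, Contemp. Math. 93 (1989), 145--153.

\bibitem[FG09]{FG09} V. V. Fock and A. B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930.

\bibitem[GM24]{GM24} D. Garc\'ia-Lucas and L. Margolis, \emph{On the modular isomorphism problem for groups of nilpotency class $2$ with cyclic center}, Forum Math. 36 (2024); arXiv:2306.06957.

\bibitem[GMR22]{GMR22} D. Garc\'ia-Lucas, L. Margolis and \'A. del R\'io, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. 783 (2022), 269--274.

\bibitem[Hal40]{Hal40} P. Hall, \emph{The classification of prime-power groups}, J. Reine Angew. Math. 182 (1940), 130--141.

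\bibitem[Hig40]{Hig40} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. 46 (1940), 231--248.

\bibitem[KS26]{KS26} C.-C. Kao and W.-L. Sun, \emph{Rational point counts arising in the modular isomorphism problem}, arXiv:2611.38589.

\bibitem[Mar22]{Mar22} L. Margolis, \emph{The modular isomorphism problem: a survey}, Jahresber. Dtsch. Math.-Ver. 124 (2022), 157--196.

\bibitem[MS25]{MS25} L. Margolis and T. Sakurai, \emph{The modular isomorphism problem over all fields}, arXiv:2505.05902.

\bibitem[Oli88]{Oli88} R. Oliver, \emph{Whitehead groups of finite groups}, Cambridge Univ. Press, 1988.

\bibitem[PS72]{PS72} I. B. S. Passi and S. K. Sehgal, \emph{Isomorphism of modular group algebras}, Math. Z. 129 (1972), 65--73.

\bibitem[Pas77]{Pas77} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem[R\"oh90]{Roh90} F. R\"ohl, \emph{On automorphisms of complete algebras and the isomorphism problem for modular group rings}, Canad. J. Math. 42 (1990), 383--394.

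\bibitem[San85]{San85} R. Sandling, \emph{The isomorphism problem for group rings: a survey}, Lecture Notes in Math. 1142, Springer, 1985, 256--288.

\bibitem[San89]{San89} R. Sandling, \emph{The modular group algebra of a central-elementary-by-abelian $p$-group}, Arch. Math. 52 (1989), 22--27.

\bibitem[Tuz26]{Tuz26} D. Tuzzolo, \emph{Short Jennings series and the modular isomorphism problem}, arXiv:2610.40868.

\end{thebibliography}

\end{document}
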